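\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Path-by-path uniqueness of multidimensional wave equations]
{Path-by-path uniqueness of multidimensional wave equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

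\begin{document}

\begin{abstract}
We study the wave equation $\partial_t^2u-\Delta u=b(t,x,u)+\dot W$ on $\R^k$
when the drift is only bounded and measurable. In dimensions two and three we
prove strong existence and path-by-path uniqueness for a noise that is white in
time and has a Riesz covariance of exponent $\beta\in(1,2)$ in space. We also
show that randomness in the initial data can replace the forcing. In every
dimension $k\ge2$, the unforced equation is almost surely well posed for Gaussian
data of H\"older index $\alpha<\min\{1/2,4/(k+5)\}$, simultaneously for all finite
energy perturbations of the data. This statement is false for $\alpha>4/(k+4)$.
In dimension one, we construct the flow of the wave equation with a merely
Lipschitz potential and prove that it preserves the Gibbs measure. The proofs use
neither monotonicity nor a change of measure removing the drift.
\end{abstract}

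\maketitle

\section{Introduction}

This paper is about the system of semilinear wave equations
\begin{equation}\label{eq:main}
\partial_t^2u-\Delta u=b(t,x,u)+\dot W,\qquad (t,x)\in\R_+\times\R^k,
\end{equation}
where $u$ takes values in $\R^d$, the drift $b$ is bounded and Borel measurable,
and $\dot W$ is either a Gaussian noise or zero. In the absence of randomness the
problem is ill posed. For $b(u)=\sign(u)$ and zero data, both $t^2/2$ and
$-t^2/2$ are solutions.

For ordinary differential equations, Davie \cite{Da07} proved that almost every
Brownian path restores uniqueness, among all solutions and not only among adapted
ones. This property is called path-by-path uniqueness. Catellier and Gubinelli
\cite{CG16} extended the result to fractional noises, and Butkovsky and Mytnik
\cite{BM19} to the one-dimensional heat equation. Parabolic equations in Hilbert
spaces are treated in \cite{ABGS} and the references given there.

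When $k=1$ and the noise is white, characteristic coordinates turn
\eqref{eq:main} into a stochastic differential equation on the plane driven by a
Brownian sheet. For that equation, Bogso, Dieye and Menoukeu Pamen \cite{BDM}
obtained path-by-path uniqueness when the drift is componentwise nondecreasing.
Differences of monotone drifts were handled in \cite{BMP}, and strong
well-posedness for bounded measurable drifts was proved in \cite{BDMP}. Bechtold,
Harang and Rana \cite{BHR} developed a nonlinear Young theory on the plane. They
applied it to the one-dimensional wave equation with sufficiently rough
fractional boundary values. For abstract wave equations, Masiero and Priola
\cite{MP17} proved strong well-posedness for drifts that are H\"older continuous
of order above $2/3$. Damped equations are studied in \cite{AB}, and weak
solutions in \cite{Han}.

To our knowledge, no uniqueness theorem for a general bounded measurable drift is
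known when $k\ge2$. There are two obstacles. First, there are no characteristic
coordinates and no parabolic smoothing. Second, the Girsanov reduction used in
\cite{Da07,BDM,BDMP} is not available. Indeed, the noise must be coloured in
space for $u$ to be a function. For a Riesz covariance of exponent $\beta$, the
admissible shifts then have $(k-\beta)/2>0$ spatial derivatives, and $b(t,x,u)$
need not have any.

We prove the following results.
\begin{enumerate}
\item For $k=2,3$ and $1<\beta<2$, Davie's theorem holds for \eqref{eq:main}
(Theorem \ref{th:noise}).
\item For every $k\ge2$, the equation with $\dot W=0$ is almost surely well posed
for sufficiently rough Gaussian data. One null set serves for all finite energy
perturbations of the data (Theorem \ref{th:data}). A counterexample shows that
our condition on the roughness is asymptotically optimal as $k\to\infty$
(Theorem \ref{th:counter}).
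\item For $k=1$ and $\dot W=0$, a Lipschitz potential suffices to define the
dynamics almost everywhere for the Gibbs measure, and this measure is invariant
(Theorem \ref{th:gibbs}).
\end{enumerate}
In the random data theory of wave equations \cite{Fr85,MV94,BT08}, the
nonlinearity is regular and the roughness of the data is the difficulty. In (2)
and (3) the roughness of the data is what makes the equation well posed.

Let us describe the argument for $k\ge2$. Let $Z$ be the solution of the linear
equation, of H\"older index $\alpha$ in space. Every solution has the form
$Z+\psi$, where $\psi$ has locally finite energy. The difference of two solutions
solves a linear wave equation whose potential is formally an average of
$\nabla b(Z+\psi)$. The part of $b$ at frequency $N$, composed with $Z$,
oscillates in $x$ at frequency $N^{1/\alpha}$. A function of finite energy can
cancel these oscillations, but only on a small set. The potential therefore
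splits into two parts. The first maps $H^{1/2}$ to $H^{-1/2}$. The second belongs
to $L^{(k+1)/2}$ and is controlled by the Strichartz inequality. It follows that
the Picard map is a contraction, although $b$ is only measurable.

As in \cite{Da07,BDM}, we first prove an averaging estimate and then a Gronwall
type lemma. The dyadic approximation of $\psi$ and the treatment of null sets by
open sets of small measure are adapted from Davie \cite{Da07}. The telescoping of
averaged fields is the idea behind the nonlinear Young integrals of
\cite{CG16,BHR}.

The results are not complete in two respects. The linear equation has a function
valued solution for all $0<\beta<2$, and we do not treat $\beta\le1$. There is
also a gap between Theorems \ref{th:data} and \ref{th:counter}. For $k=3$ it is
the range $1/2\le\alpha\le4/7$.

Section \ref{sec:def} fixes the setting. Section \ref{sec:main} states the
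theorems and derives them from four lemmas. Section \ref{sec:prel} contains the
probabilistic estimates, and the four lemmas are proved in Section \ref{sec:aux}.

\section{Basic definitions and concepts}\label{sec:def}

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\|\cdot\|_p$ for the norm of
$L^p(\R^k)$. For data $\Psi=(\psi_0,\psi_1)$ and a forcing $f$, put
\[
S(t)\Psi=\cos(t|D|)\psi_0+\frac{\sin(t|D|)}{|D|}\psi_1,\qquad
\I f(t)=\int_0^t\frac{\sin((t-t')|D|)}{|D|}f(t')\,dt' .
\]
By finite speed of propagation, their values in the cone
$\mathcal C_L=\{(t,x):t\ge0,\ |x|\le L-t\}$ depend only on the restrictions of
$\Psi$ and $f$ to this cone. Hence they are defined for locally square integrable
forcings and for data in local Sobolev spaces. Plancherel's theorem gives
\begin{equation}\label{eq:energy}
\|\I f(t)\|_{H^1}\le C_T\,t\,\|f\|_{L^\infty(0,T;L^2)},\qquad 0\le t\le T.
\end{equation}

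For $k\ge2$ and an interval $I$, set
\[
q=\frac{2(k+1)}{k-1},\qquad r=\frac{k+1}2,\qquad
Y(I)=L^\infty(I;H^{1/2})\cap L^q(I\times\R^k),
\]
and note that $1/r+2/q=1$. We use the Strichartz inequalities \cite{St77,GV95} in
the following form. With $Y=Y(0,T)$ and $q'$ the conjugate exponent of $q$,
\begin{equation}\label{eq:str}
\|S(\cdot)\Psi\|_Y\le C_T\|\Psi\|_{H^{1/2}\times H^{-1/2}},\qquad
\|\I f\|_Y\le C_T\min\big\{\|f\|_{L^1_tH^{-1/2}_x},\|f\|_{L^{q'}_{t,x}}\big\}.
\end{equation}

\begin{defi}
Let $w$ be the solution of the linear equation with the given data and noise. A
solution to \eqref{eq:main} on $[0,T]$ is a measurable function $u$ such that
\begin{equation}\label{eq:mild}
u=w+\I\big[b(\cdot,\cdot,u)\big]\quad\text{a.e. in }[0,T]\times\R^k.
\end{equation}
The equation is path-by-path well posed if there is an event of probability one
on which, for every $T>0$, exactly one such function exists, up to equality
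almost everywhere.
\end{defi}

Neither regularity nor adaptedness of $u$ is assumed. We consider three sources
of randomness.

\smallskip\noindent\emph{Riesz noise.} Let $k\ge2$ and $0<\beta<2$. The components
of $\dot W$ are independent centred Gaussian noises with covariance
$\delta(t-t')|x-x'|^{-\beta}$. The stochastic convolution $Z=\I\dot W$ is a
Gaussian field \cite{Dal99}, and we take its continuous version. Each component
of $Z(t,\cdot)$ is stationary, with spectral density
\begin{equation}\label{eq:spec}
c\,|\xi|^{\beta-k-2}\int_0^t\sin^2(t'|\xi|)\,dt'
\ \ge\ c'\,t\,|\xi|^{\beta-k-2}\min\{1,t^2|\xi|^2\}.
\end{equation}

\noindent\emph{Gaussian data of index $\alpha\in(0,1)$.} These are pairs
$U=(u_0,u_1)$ whose components are independent centred stationary Gaussian
fields. The spectral densities are $\langle\xi\rangle^{-k-2\alpha}$ for $u_0$ and
$\langle\xi\rangle^{2-k-2\alpha}$ for $u_1$. The free wave $Z(t)=S(t)U$ has a
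continuous version, and its spectral density is at least
$\langle\xi\rangle^{-k-2\alpha}$ at every time.

\smallskip\noindent\emph{Gibbs data.} Let $k=d=1$ and $\T=\R/\mathbb Z$. Under
$\mu_0$, the function $u_0$ is centred Gaussian on $\T$ with covariance
$(1-\partial_x^2)^{-1}$, and $u_1$ is an independent white noise. For a Lipschitz
function $F:\R\to\R$, the Gibbs measure $\mu_F$ is the probability measure
proportional to $\exp(-\int_\T F(u_0)\,dx)\,\mu_0$.

\smallskip
Finally, we decompose the drift in its last variable $y\in\R^d$. Let $\chi$ be a
real even Schwartz function such that $\hat\chi(\eta)=1$ for $|\eta|\le1$ and
$\hat\chi(\eta)=0$ for $|\eta|\ge2$. The letter $N$ always denotes a power of two.
Put
\[
b^N=N^d\chi(N\cdot)*b\quad(N\ge1),\qquad b_N=b^N-b^{N/2}\quad(N\ge2).
\]
Then $b_N$ has spectrum in $\{N/2\le|\eta|\le2N\}$, and the $j$-th derivatives in
$y$ of $b^N$ and $b_N$ are bounded by $C_jN^j\|b\|_\infty$. By Lebesgue's
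theorem, $b^N\to b$ outside a Borel null set of points $(t,x,y)$.

\section{Main results}\label{sec:main}

Unless stated otherwise, $b:\R_+\times\R^k\times\R^d\to\R^d$ is bounded and Borel
measurable.

\begin{theorem}\label{th:noise}
Let $k\in\{2,3\}$, let $\dot W$ be a Riesz noise with $1<\beta<2$, and fix
deterministic data in $L^2_\loc\times H^{-1}_\loc$. Then \eqref{eq:main} is
path-by-path well posed, and its solution is adapted to the noise. Almost surely,
both the Picard iterates and the solutions with drift $b^N$ converge to it. The
errors tend to zero in $L^\infty(0,T;H^{1/2}_\loc)$ for every $T$.
\end{theorem}

\begin{theorem}\label{th:data}
Let $k\ge2$ and $\dot W=0$, and let $U$ be Gaussian data of index
\[
\alpha<\alpha_k:=\min\Big\{\frac12,\frac4{k+5}\Big\}.
\]
There is an event of probability one on which the following holds. For every
$\Psi\in H^1\times L^2$ and every $T>0$, equation \eqref{eq:main} with data
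$U+\Psi$ has exactly one solution $u^\Psi$ on $[0,T]$. Moreover, for every ball
$B$ and every bounded subset of $H^1\times L^2$, there is a finite random
constant $C$ such that on this subset
\[
\|u^\Psi-u^{\Psi'}\|_{L^\infty(0,T;H^{1/2}(B))}
\le C\,\|\Psi-\Psi'\|_{H^{1/2}\times H^{-1/2}} .
\]
\end{theorem}

\begin{theorem}\label{th:counter}
Let $k\ge2$, $d=1$, $\dot W=0$ and $b(t,x,y)=\one_{\{|x|\le t/2\}}\sign(y)$. Let
$U$ be Gaussian data of index $\alpha>4/(k+4)$. Almost surely there exist
$\Psi\in H^1\times L^2$ and $T>0$ such that \eqref{eq:main} with data $U+\Psi$
has two distinct solutions on $[0,T]$.
\end{theorem}

The drift in this example is nondecreasing in $y$. Thus monotonicity does not
remove the restriction on $\alpha$.

\begin{theorem}\label{th:gibbs}
Let $F:\R\to\R$ be Lipschitz and let $b$ be a bounded Borel version of $-F'$. For
$\mu_F$-almost every $(u_0,u_1)$ and every $T>0$, the equation
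\begin{equation}\label{eq:kg}
\partial_t^2u-\partial_x^2u+u=b(u),\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
has exactly one continuous solution on $[0,T]\times\T$, in the sense of
\eqref{eq:mild}. Under $\mu_F$, the law of $(u(t),\partial_tu(t))$ is $\mu_F$ for
every $t\ge0$.
\end{theorem}

\begin{remark}
Theorem \ref{th:data} also holds for data $U_0+\ve U+\Psi$, where $\ve>0$ and
$U_0\in L^2_\loc\times H^{-1}_\loc$ is deterministic, with the same proof. So an
arbitrarily small Gaussian perturbation makes any given initial value problem
well posed. In all the theorems the exceptional null set may depend on $b$.
\end{remark}

The first two theorems use only the following property of the linear solution.
It says nothing about the dependence between different times.

\begin{hyp}\label{hyp}
The field $Z$ is continuous on $\R_+\times\R^k$. For every $t>0$, the components
of $Z(t,\cdot)$ are independent, identically distributed, centred, stationary and
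Gaussian, with spectral density at least
\[
c_0\,\theta\,(\theta^{-1}+|\xi|)^{-k-2\alpha}.
\]
Here $c_0>0$, $0<\alpha<1$, and $\theta=\theta(t)$ is either identically $1$ or
equal to $t\wedge1$.
\end{hyp}

Gaussian data satisfy this hypothesis with $\theta=1$. By \eqref{eq:spec}, the
Riesz noise satisfies it with $\theta=t\wedge1$ and $\alpha=1-\beta/2$.

Fix $T>0$ and a cube $\bQ=[-L,L]^k$, where $L$ is an integer. We write
\[
b[\psi](t,x)=b\big(t,x,Z(t,x)+\psi(t,x)\big),\qquad
\K_K=\big\{\psi:\ \|\psi(t)\|_{H^1}\le K\theta(t)\text{ for a.e. }t\le T\big\}.
\]
Since $H^1\subset L^q$, the set $\K_K$ is a closed convex subset of $Y$. The main
step is the following averaging estimate.

\begin{lemma}\label{lem:diff}
Assume Hypothesis \ref{hyp} with $k\ge2$ and $\alpha<\alpha_k$. If
$\theta=t\wedge1$, assume also $k\le3$. Suppose that $b$ vanishes for
$x\notin\bQ$. Almost surely, for every $K$ there exist $a\in L^1(0,T)$ and
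$c\in L^r(0,T)$ such that the following holds for all $\psi,\psi'\in\K_K$.
\begin{enumerate}
\item $b^N[\psi]\to b[\psi]$ almost everywhere.
\item Let $v=\psi-\psi'$, and let $f$ be $b[\psi]-b[\psi']$ or
$b^N[\psi]-b^N[\psi']$ for some $N$. For a.e.\ $t$ and all
$h\in H^{1/2}\cap L^q$,
\begin{equation}\label{eq:diff}
\Big|\int f(t)\cdot h\,dx\Big|\le a(t)\|v(t)\|_{H^{1/2}}\|h\|_{H^{1/2}}
+c(t)\|v(t)\|_q\|h\|_q .
\end{equation}
\end{enumerate}
\end{lemma}

The second step is a deterministic lemma of Gronwall type.

\begin{lemma}\label{lem:gron}
Given nonnegative $a\in L^1(0,T)$ and $c\in L^r(0,T)$, there is an equivalent
norm $\|\cdot\|_*$ on $Y$ with the following property. If $v\in Y$ and
$f\in L^2([0,T]\times\R^k)$ satisfy \eqref{eq:diff}, then
$\|\I f\|_*\le\frac12\|v\|_*$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:noise} and \ref{th:data}]
Let $u$ be a solution. The function $w+\I[\one_{\mathcal C_L}b(\cdot,\cdot,u)]$
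agrees with $u$ in $\mathcal C_L$ and solves the equation with drift
$\one_{\mathcal C_L}b$. Conversely, if these truncated equations have unique
solutions, then the solutions agree on the smaller cones and can be patched
together. The Picard iterates and the solutions with drift $b^N$ localise in the
same way. We may therefore assume that $b$ vanishes for $x\notin\bQ$. It is
enough to apply the lemmas for integer $T$, since \eqref{eq:diff} then holds on
every shorter time interval.

In Theorem \ref{th:noise}, we absorb the deterministic free wave into the last
argument of $b$ and set $\psi^0=0$. Here $\alpha=1-\beta/2<1/2=\alpha_k$. In
Theorem \ref{th:data}, we set $\psi^0=S(\cdot)\Psi$. In both cases $u=Z+\psi$ is a
solution if and only if $\psi$ is a fixed point of
\[
\Gamma\psi=\psi^0+\I\,b[\psi].
\]
By \eqref{eq:energy}, there is $K$ such that $\Gamma$ maps every measurable
function into $\K_K$. This $K$ is uniform over bounded sets of data $\Psi$. By
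Lemmas \ref{lem:diff} and \ref{lem:gron}, $\Gamma$ is a contraction of $\K_K$ for
$\|\cdot\|_*$, with constant $1/2$. This proves existence, uniqueness and the
convergence of the Picard iterates. The iterates are adapted, and so is their
limit.

The fixed points for two data satisfy
$\|\psi-\psi'\|_*\le2\|S(\cdot)(\Psi-\Psi')\|_*$, and \eqref{eq:str} gives the
Lipschitz estimate. Finally, the fixed point $\psi^N$ for the drift $b^N$
satisfies $\|\psi^N-\psi\|_*\le2\|\I(b^N[\psi]-b[\psi])\|_*$. This tends to zero
by Lemma \ref{lem:diff}(1) and dominated convergence.
\end{proof}

The counterexample rests on the fact that, above the threshold, a finite amount
of energy suffices to flatten the free wave at a point.

\begin{lemma}\label{lem:flat}
Let $k\ge2$ and let $U$ be Gaussian data of index $\alpha>4/(k+4)$. Almost surely
there is $\Psi\in H^1\times L^2$ such that $w=S(\cdot)(U+\Psi)$ satisfies
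$\sup_{|x|\le t/2}|w(t,x)|=o(t^2)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Take $\Psi$ and $w$ as in Lemma \ref{lem:flat}, and let
$\Phi=\I\one_{\{|x|\le t/2\}}$. By Lemma \ref{lem:phi}, $\Phi\ge ct^2$ for
$|x|\le t/2$. For small $t$ we thus have $\sign(w\pm\Phi)=\pm1$ on this cone.
Hence both $w+\Phi$ and $w-\Phi$ satisfy \eqref{eq:mild} on a short interval.
\end{proof}

Gibbs data have index $1/2$, and in dimension one we average in time as well as
in space. We regard the data as periodic on $\R$ and use the coordinates
$z=(z_1,z_2)=(t+x,t-x)$. Write $z'\preceq z$ for the coordinatewise order. The
free wave is $w(z)=f_1(z_1)+f_2(z_2)$, where
\[
2f_1(s)=u_0(s)+\int_0^su_1,\qquad 2f_2(s)=u_0(-s)-\int_0^{-s}u_1 .
\]
Moreover $\I g(z)=\frac14\int_{D(z)}g\,dz'$, with
$D(z)=\{z'\preceq z:z_1'+z_2'\ge0\}$. Rectangles have sides parallel to the $z$
axes. Put $\bS=[-L,L]^2$, $\nu=1/18$ and $\gamma=13/25$.

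\begin{lemma}\label{lem:oned}
Let $b:\R\to\R$ be bounded and Borel. For $\mu_0$-almost all data and every $K$,
there is $C$ such that the following holds.
\begin{enumerate}
\item If $\psi$ is Lipschitz, then $b^N(w+\psi)\to b(w+\psi)$ a.e.\ in
$\bS\cap\{t\ge0\}$.
\item If $J\subset[-L,L]$ is an interval and $\|\psi\|_{W^{1,\infty}(J)}\le K$,
then for $i=1,2$ and all $N\ge2$,
\[
\Big|\int_Jb_N(f_i(s)+\psi(s))\,ds\Big|\le CN^{-1/5}.
\]
\item If $R\subset\bS$ is a rectangle and $\|\psi\|_{C^{1+\nu}(\bS)}\le K$, then
for all $N\ge2$,
\[
\Big|\int_Rb_N'(w+\psi)\,dz\Big|\le CN^{-1/125}|R|^\gamma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:gibbs}]
We fix data for which Lemma \ref{lem:oned} holds for all integers $L$, and for
which $w$ is locally $1/3$-H\"older. We work in $\bS\cap\{0\le t\le T\}$.

\emph{Step 1: regularity.} Let $u=w+\phi$ be a continuous solution. Then $\phi$
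is Lipschitz and, for a.e.\ $z_1$,
\[
\partial_{z_1}\phi(z)=\frac14\int_{-z_1}^{z_2}(b(u)-u)(z_1,s)\,ds .
\]
This is Lipschitz in $z_2$. By Lemma \ref{lem:oned}(1), for a.e.\ $z_1$ we may
expand $b=b^1+\sum_Nb_N$ under the integral. For two such values of $z_1$ at
distance $h\le1$, Lemma \ref{lem:oned}(2) bounds the increment of
$\partial_{z_1}\phi$ by
\[
Ch^{1/3}+C\sum_N\min\{Nh^{1/3},N^{-1/5}\}\le Ch^{1/18}.
\]
The same argument applies to $\partial_{z_2}\phi$. Thus $\phi\in C^{1+\nu}$, and
we extend it to a $C^{1+\nu}$ function on $\bS$.

\emph{Step 2: uniqueness.} For a bounded function $g$ on $\bS$, let
$[g]=\sup_R|R|^{-\gamma}|\int_Rg|$, the supremum being taken over rectangles.
Since $\gamma>1/2$, the two-parameter Young inequality \cite{To02,QT07} states
that
\begin{equation}\label{eq:young}
[Vv]\le C\,[V]\,[g]\qquad\text{when }v(z)=\int_{\{z'\in\bS:\,z'\preceq z\}}g .
\end{equation}
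We also have $[\one_{\{t>t_0\}}V]\le C[V]$. Indeed, $R\cap\{t>t_0\}$ is a union
of a bounded number of rectangles and of at most one right isosceles triangle,
with legs $\ell\le|R|^{1/2}$. The triangle is a union of $2^{j-1}$ squares of side
$2^{-j}\ell$, $j\ge1$, and $\sum_j2^j(4^{-j}\ell^2)^\gamma\le C|R|^\gamma$.

Let $u=w+\phi$ and $\tilde u=w+\tilde\phi$ be solutions that agree for
$t\le t_0$. Put $\Sigma=\bS\cap\{t_0<t\le(t_0+\tau)\wedge T\}$ and
\[
g=\tfrac14\one_\Sigma\big(b(u)-u-b(\tilde u)+\tilde u\big).
\]
The function $v$ in \eqref{eq:young} equals $u-\tilde u$ on $\Sigma$. By Lemma
\ref{lem:oned}(1), $4g=\sum_{N\ge1}V_Nv$ almost everywhere, with bounded partial
sums, where
\[
V_N=\one_\Sigma\int_0^1b_N'\big(w+\lambda\phi+(1-\lambda)\tilde\phi\big)\,d\lambda
\qquad(N\ge2).
\]
The function $V_1$ is defined in the same way from $b^1(y)-y$. Step 1, Lemma
\ref{lem:oned}(3) and the bound $|V_N|\le CN\one_\Sigma$ give
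\[
[V_N]\le C\min\{N^{-1/125},N\tau^{1-\gamma}\}.
\]
By \eqref{eq:young}, $[g]\le\frac12[g]$ when $\tau$ is small, independently of
$t_0$. Hence $g=0$ and $u=\tilde u$ on $\Sigma$. Iterating gives uniqueness.

\emph{Step 3: existence and invariance.} Let $u^M=w+\phi^M$ solve \eqref{eq:kg}
with the smooth drift $b^M$, where $M$ is a power of two. By Gronwall's lemma,
the $\phi^M$ are uniformly bounded and uniformly Lipschitz on compact sets. Let
$\phi$ be a locally uniform limit of a subsequence. Lemma \ref{lem:oned}(2) gives
$|\int_{D(z)}b_N(u^M)|\le CN^{-1/5}$, uniformly in $M$. We can therefore pass to
the limit term by term in $b^M=b^1+\sum_{N\le M}b_N$. By Lemma
\ref{lem:oned}(1), $u=w+\phi$ solves \eqref{eq:kg}. By Step 2, the whole sequence
converges to $u$. For a smooth test function $h$, the functions
$t\mapsto\int\phi^M(t)h\,dx$ have uniformly bounded second derivatives. Hence
$\partial_tu^M(t)\to\partial_tu(t)$ in distributions for every $t$.

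We have $b^M=-(F^M)'$, where $F^M=M\chi(M\cdot)*F$ and
$\|F^M-F\|_\infty\le C/M$. In particular $\mu_{F^M}\to\mu_F$ in total variation.
For the smooth potential $F^M$, the invariance of $\mu_{F^M}$ follows from the
classical argument of \cite{Fr85,MV94}. The Galerkin approximations preserve
their Gibbs measures by Liouville's theorem, and they converge because $b^M$ acts
as a Lipschitz map on $L^2(\T)$. Letting $M\to\infty$ proves the invariance of
$\mu_F$.
\end{proof}

\section{Preliminary results}\label{sec:prel}

In this section $k\ge1$ and Hypothesis \ref{hyp} is in force. Fix
$\alpha'\in(\alpha,1)$ and set
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda(t,N)=(\theta N^2)^{1/(2\alpha')},\qquad
N_0=N_0(t)=\theta^{-\alpha'-1/2}.
\end{equation}
The condition $N\ge N_0$ is equivalent to $\Lambda\ge1/\theta$, and it implies
$N=\theta^{-1/2}\Lambda^{\alpha'}\le\Lambda^{3/2}$. We write $\|\cdot\|_{L^m}$ for
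the norm of $L^m(\Omega)$.

\begin{prop}\label{prop:gauss}
Fix $t>0$, $N\ge N_0$ and $m\ge2$, and write $Z=Z(t,\cdot)$. Let $G(x,y)$ be a
jointly measurable random function, independent of $Z$, with $|G|\le1$ and with
spectrum in $y$ contained in $\{N/2\le|\eta|\le2N\}$. Let $Q$ be a cube of side at
least $1/\Lambda$, or any interval if $k=1$. Then
\[
\Big\|\int_QG(x,Z(x))\,dx\Big\|_{L^m}\le
C\big(|Q|\Lambda^{-k}\big)^{1/2}\sup_x\|G(x,Z(x))\|_{L^m}
+C|Q|e^{-c\Lambda^{2(\alpha'-\alpha)}},
\]
where the constants do not depend on $t$, $N$, $G$ or $Q$.
\end{prop}

\begin{proof}
For intervals shorter than $1/\Lambda$, Minkowski's inequality suffices. In the
other cases we split off a field of finite range. Take $\varphi\in C_c^\infty$
supported in $\{|x|<1/2\}$, with $\|\varphi\|_2=1$. Let $Z_1$ be the convolution
of an $\R^d$-valued white noise with
$c_1\theta^{1/2}\Lambda^{k/2-\alpha}\varphi(\Lambda\cdot)$. Its spectral density
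is a constant times
\[
c_1^2\,\theta\Lambda^{-k-2\alpha}|\hat\varphi(\xi/\Lambda)|^2
\le Cc_1^2\,\theta(\Lambda+|\xi|)^{-k-2\alpha}.
\]
Since $\Lambda\ge1/\theta$, this is smaller than the spectral density of $Z$ when
$c_1$ is small. We may therefore realise $Z$ as $Z_0+Z_1$, with $Z_0$, $Z_1$ and
$G$ independent.

The components of $Z_1(x)$ have variance
$\sigma^2=c_1^2\theta\Lambda^{-2\alpha}$, and
$N^2\sigma^2=c_1^2\Lambda^{2(\alpha'-\alpha)}$. The conditional mean of
$G(x,Z(x))$ given $(Z_0,G)$ is the value at $Z_0(x)$ of
$e^{\sigma^2\Delta_y/2}G(x,\cdot)$. By the spectral assumption it is bounded by
$Ce^{-cN^2\sigma^2}$ \cite[Lemma 2.4]{BCD}. This gives the second term.

Divide $Q$ into equal cubes $Q_i$ of side between $1/\Lambda$ and $2/\Lambda$.
Group them into $2^k$ classes, so that cubes in the same class are at distance at
least $1/\Lambda$. Let $X_i$ be the integral over $Q_i$ of $G(x,Z(x))$ minus its
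conditional mean. Within a class, the $X_i$ are conditionally independent and
centred. Burkholder's inequality gives
$\|\sum_iX_i\|_{L^m}\le C(\sum_i\|X_i\|_{L^m}^2)^{1/2}$. Since
$\sum_i|Q_i|^2\le C|Q|\Lambda^{-k}$, this gives the first term.
\end{proof}

\begin{corollary}\label{cor:unif}
Let $\kappa>0$ and let $g(t,x,y)$ be a Borel function with $|g|\le1$. Let
$\Xi(t)\ge1$ be the smallest constant such that
\begin{equation}\label{eq:unif}
\Big|\frac1{|Q|}\int_Q\nabla_y^jg_N\big(t,x,Z(t,x)+y\big)\,dx\Big|
\le\Xi(t)\,N^j(\Lambda\ell)^{-k/2}\big(\Lambda\langle y\rangle\big)^\kappa
\end{equation}
for all $N\ge2\vee N_0$, $j\in\{0,1,2\}$, $y\in\R^d$ and all dyadic cubes
$Q\subset\bQ$ of side $\ell\in[1/\Lambda,1]$. Then $\E\,\Xi(t)^m\le C_m$ for every
$m$, uniformly in $t$ and $g$.
\end{corollary}

\begin{proof}
Let $h(y)$ be the average in \eqref{eq:unif} divided by
$N^j(\Lambda\ell)^{-k/2}$. Proposition \ref{prop:gauss} gives
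$\E|h(y)|^m\le C_m$ for each $y$. The spectrum of $h$ lies in $\{|\eta|\le2N\}$,
so $h=(2N)^d\chi(2N\cdot)*h$. By Jensen's inequality,
\[
\sup_y\,\langle y\rangle^{-d-1}|h(y)|^m\le
CN^d\int\langle y'\rangle^{-d-1}|h(y')|^m\,dy' .
\]
For each $N$ there are at most $C\Lambda^k$ cubes. If $\kappa m\ge d+1$, it
follows that
\[
\E\,\Xi(t)^m\le1+C\sum_{N\ge N_0}N^d\Lambda^{k-\kappa m}.
\]
Now $N\le\Lambda^{3/2}$, and $\Lambda$ runs through a geometric sequence with
terms at least $1$. The sum is therefore bounded uniformly in $t$ when $m$ is
large.
\end{proof}

Let $E_j$ denote averaging over the dyadic cubes of side $2^{-j}$. For
$\psi\in H^1$, the Poincar\'e and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:poinc}
\|\psi-E_j\psi\|_2\le C2^{-j}\|\psi\|_{H^1},\qquad
\|E_j\psi\|_\infty\le2^{jk/2}\|\psi\|_2 .
\end{equation}
The next lemma allows us to work with drifts that are merely measurable. Its
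proof follows the scheme of \cite{Da07}.

\begin{lemma}\label{lem:null}
Let $\mathcal N\subset[0,T]\times\bQ\times\R^d$ be a Borel null set. Almost
surely, every $\psi\in L^\infty(0,T;H^1)$ satisfies
$(t,x,Z(t,x)+\psi(t,x))\notin\mathcal N$ for a.e.\ $(t,x)$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and $K$. For a bounded Borel function $g$, let
\[
J(g)=\sup_\psi\Big|\int_\tau^T\!\!\int_\bQ g[\psi]\,dx\,dt\Big|,
\]
where $\psi$ ranges over the ball of radius $K$ in $L^\infty(0,T;H^1)$. If $g$ is
continuous, this is a countable supremum, and hence a random variable.

Let $g$ be continuous and compactly supported, with $0\le g\le1$. For $t\ge\tau$
and large $N$, choose $\ell=2^{-j}$ comparable to $(N\Lambda)^{-1/2}$, and replace
$\psi(t)$ by $E_j\psi(t)$. By \eqref{eq:unif} and \eqref{eq:poinc},
\[
\Big|\int_\bQ g_N[\psi](t)\,dx\Big|\le
CN\ell+C\,\Xi(t)(\Lambda\ell)^{-1/2}\Lambda^{(1+k/2)\kappa}.
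\]
Here $\Lambda$ is comparable to $N^{1/\alpha'}$, with $\alpha'<1$. For small
$\kappa$ we obtain $\E J(g_N)\le CN^{-\delta}$, with $\delta>0$. We also have
$|g^N(t,x,y)|\le CN^d\|g(t,x,\cdot)\|_{L^1}$. Since $g^N\to g$ uniformly, for all
large $N$
\[
\E J(g)\le CN^d\|g\|_{L^1}+CN^{-\delta},
\]
with constants independent of $g$.

Let $O\supset\mathcal N$ be open, and let $g$ increase to $\one_O$. Then $J(g)$
increases to $J(\one_O)$, so $\E J(\one_O)\le CN^d|O|+CN^{-\delta}$. Let
$|O|\to0$ and then $N\to\infty$. This shows that $J(\one_{\mathcal N})=0$ almost
surely. Finally let $\tau\downarrow0$ and $K\uparrow\infty$ along sequences.
\end{proof}

\section{Proof of the auxiliary results}\label{sec:aux}

\subsection{Regularization by noise}

\begin{proof}[Proof of Lemma \ref{lem:diff}]
Part (1) is Lemma \ref{lem:null} applied to the set where $b^N\not\to b$.

For part (2), let $\bar r=\max\{2,r\}$, so that $\alpha_k=2/(\bar r+2)$. Choose
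$\alpha'\in(\alpha,\alpha_k)$ in \eqref{eq:Lambda}. Below, $\ve>0$ is as small as
we wish, and $\Lambda^\ve$ absorbs powers of $1+\log\Lambda$. Apply Corollary
\ref{cor:unif} to the components of $b$, with $\kappa$ small compared with $\ve$.
By Fubini's theorem, almost surely $\Xi\in L^m(0,T)$ for all finite $m$. We fix
such an outcome. Constants may depend on $K$, $\bQ$ and $\|b\|_\infty$.

\emph{Step 1: splitting the potential.} Fix $t$ and $N\ge2\vee N_0$, and let
$\psi\in H^1$ satisfy $\|\psi\|_{H^1}\le K\theta$. Put
\[
G(x,y)=\nabla_yb_N(t,x,Z(t,x)+y),\qquad V=G(\cdot,\psi),\qquad\psi_j=E_j\psi .
\]
Let $J$ be the largest integer with $2^J\le\Lambda$. For $0\le j\le J$ we write
\[
E_jV=A_j+R_j,\qquad A_j=E_j\,G(\cdot,\psi_j).
\]
The function $\psi_j$ is constant on cubes of side $2^{-j}$, and it is bounded by
$K\Lambda^{k/2}$. Since $k\ge2$, \eqref{eq:unif} gives
\begin{equation}\label{eq:A}
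\|A_j\|_\infty\le C\,\Xi\,N\,2^j\Lambda^{-1+\ve}.
\end{equation}
The remainder is
\[
R_j=E_j\big[G(\cdot,\psi)-G(\cdot,\psi_J)\big]
+\sum_{i=j}^{J-1}E_jE_{i+1}\big[G(\cdot,\psi_{i+1})-G(\cdot,\psi_i)\big].
\]
Both $\psi_i$ and $\psi_{i+1}$ are constant on cubes of side $2^{-i-1}$. Applying
\eqref{eq:unif} to $\nabla_yG$ on the segment that joins these constants, we get
\[
\big|E_{i+1}\big[G(\cdot,\psi_{i+1})-G(\cdot,\psi_i)\big]\big|
\le C\,\Xi\,N^2\,2^i\Lambda^{-1+\ve}\,|\psi_{i+1}-\psi_i| .
\]
For the first term of $R_j$ we use $|\nabla_yG|\le CN^2$. By \eqref{eq:poinc},
\[
\|R_j\|_2\le C\,\Xi\,N^2\theta\,\Lambda^{-1+\ve}.
\]
On the other hand $\|R_j\|_\infty\le CN$, and $R_j$ is supported in $\bQ$.
H\"older's inequality yields
\begin{equation}\label{eq:R}
\|R_j\|_r\le C\|R_j\|_{\bar r}\le
C\,\Xi\,N\Lambda^\ve\Big(\frac{N\theta}\Lambda\Big)^{2/\bar r}.
\end{equation}

\emph{Step 2: pairing with a product.} Let $v,h\in H^{1/2}\cap L^q$ and
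$P=v\otimes h$. Summing over the dyadic cubes of side $2^{-j}$, the Gagliardo
form of the $H^{1/2}$ norm gives
\[
\sum_Q\frac1{|Q|}\int_Q\int_Q|v(x)-v(x')|^2\,dx\,dx'\le C2^{-j}\|v\|_{H^{1/2}}^2 ,
\]
and the same holds for $h$. By the Cauchy--Schwarz inequality,
\[
\|P-E_jP\|_1\le C2^{-j/2}\|v\|_{H^{1/2}}\|h\|_{H^{1/2}} .
\]
Let $D_0=E_0$ and $D_j=E_j-E_{j-1}$. Then $\|D_jP\|_1$ obeys the same bound, and
$\|D_jP\|_{q/2}\le2\|v\|_q\|h\|_q$. Now
\[
\int V:P=\int V:(P-E_JP)+\sum_{j=0}^J\int(A_j+R_j):D_jP .
\]
We use $|V|\le CN$ in the first term, and \eqref{eq:A} and \eqref{eq:R} in the
sum. Since $1/r+2/q=1$, we obtain
\begin{equation}\label{eq:oneN}
\Big|\int V:P\Big|\le C\,\Xi\,N\Lambda^\ve
\Big(\Lambda^{-1/2}\|v\|_{H^{1/2}}\|h\|_{H^{1/2}}
+\Big(\frac{N\theta}\Lambda\Big)^{2/\bar r}\|v\|_q\|h\|_q\Big).
\end{equation}

\emph{Step 3: summing over $N$.} For $\psi,\psi'\in\K_K$ and $v=\psi-\psi'$,
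\[
b_N[\psi]-b_N[\psi']=\int_0^1(\nabla_yb_N)[\psi'+\lambda v]\,v\,d\lambda ,
\]
and $\psi'+\lambda v\in\K_K$. So \eqref{eq:oneN} applies to every
$N\ge2\vee N_0$. The remaining low frequency part of the drift has Lipschitz
constant at most $CN_0$. Since $N=\theta^{-1/2}\Lambda^{\alpha'}$,
\[
N\Lambda^{-1/2}=\theta^{-1/2}\Lambda^{\alpha'-1/2},\qquad
N\Big(\frac{N\theta}\Lambda\Big)^{2/\bar r}
=\theta^{1/\bar r-1/2}\Lambda^{(\alpha'(\bar r+2)-2)/\bar r}.
\]
Both exponents of $\Lambda$ are negative because $\alpha'<\alpha_k$. The series
therefore converge for small $\ve$. We obtain \eqref{eq:diff} for every $b^N$,
with
\[
a(t)=C\,\Xi(t)\,\theta(t)^{-\alpha'-1/2},\qquad
c(t)=C\,\Xi(t)\,\theta(t)^{1/\bar r-1/2}.
\]
We have $a\in L^1$ because $\alpha'<1/2$. Moreover $c=C\,\Xi\in L^r$, because
either $\theta=1$, or $k\le3$ and $\bar r=2$. Part (1) and dominated convergence
give \eqref{eq:diff} for $b$.
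\end{proof}

\subsection{A Gronwall type inequality}

\begin{proof}[Proof of Lemma \ref{lem:gron}]
After reversing time, the adjoint of $\I$ on $[0,t]$ is $\I$ itself. By
\eqref{eq:str}, it maps $L^1H^{-1/2}$ and $L^{q'}$ into $Y(0,t)$. By duality,
\[
\|\I f\|_{Y(0,t)}\le C_T\sup\Big\{\Big|\int_0^t\!\!\int f\cdot h\,dx\,dt'\Big|:
\ \|h\|_{Y(0,t)}\le1\Big\}.
\]
Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_n$ such that
\[
C_T\big(\|a\|_{L^1(I_j)}+\|c\|_{L^r(I_j)}\big)\le\tfrac14\quad\text{for all }j .
\]
By \eqref{eq:diff} and H\"older's inequality in time,
$\|\I f\|_{Y(I_i)}\le\frac14\sum_{j\le i}\|v\|_{Y(I_j)}$. The norm
$\|v\|_*=\max_i2^{-i}\|v\|_{Y(I_i)}$ has the required property.
\end{proof}

\subsection{Flattening the free wave}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Since $\alpha>4/(k+4)$, we can choose $\rho$ with
\[
\frac{2(1-\alpha)}k<\rho<\frac\alpha2 .
\]
Let $U=\sum_MP_MU$ be the Littlewood--Paley decomposition in $x$, indexed by the
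powers of two $M\ge1$. Take $\zeta\in C_c^\infty$ equal to $1$ on the unit ball,
and put $\zeta_M(x)=\zeta(M^\rho x)$. Define
\[
\Psi=-\sum_M\zeta_MP_MU .
\]
We have $\E\|\zeta_MP_MU\|_{H^1\times L^2}^2\le CM^{2-2\alpha-k\rho}$. The
exponent is negative, so $\Psi\in H^1\times L^2$ almost surely. Moreover
\[
w=\sum_Mw_M,\qquad w_M=S(\cdot)\big[(1-\zeta_M)P_MU\big],
\]
and $w_M(t,x)=0$ when $|x|+t<M^{-\rho}$.

Write $1-\zeta_M=\int e^{i\eta\cdot x}\,n_M(d\eta)$. For every $j$, the integrals
$\int\langle M^{-\rho}\eta\rangle^j\,|n_M|(d\eta)$ are bounded uniformly in $M$.
For $t\le1$ and $M\ge2$, the spectral representation of $U$ gives
\[
\E\big|S(t)[e^{i\eta\cdot x}P_MU](x)\big|^2\le
CM^{-k-2\alpha}\int_{M/2\le|\xi|\le2M}
\Big(1+\frac{M^2}{\langle\xi+\eta\rangle^2}\Big)\,d\xi .
\]
This is at most $CM^{-2\alpha}$ if $|\eta|\le M/4$, and at most $CM^{2-2\alpha}$
in all cases. As $\rho<1$, the contribution of $\{|\eta|>M/4\}$ to $n_M$ decays
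faster than any power of $M$. A derivative in $(t,x)$ costs at most a factor
$C(M+|\eta|)$. By Minkowski's inequality,
\[
\E|w_M(t,x)|^2\le CM^{-2\alpha},\qquad
\E|\nabla_{t,x}w_M(t,x)|^2\le CM^{2-2\alpha}.
\]
These variables are Gaussian. For large $m$, Sobolev's inequality on cubes of
side $1/M$ gives
\[
\E\sup_{t\le1,\,|x|\le1}|w_M(t,x)|^m\le CM^{k+1-\alpha m}.
\]
Choose $\kappa>0$ with $\alpha-\kappa>2\rho$. By the Borel--Cantelli lemma, the
supremum of $|w_M|$ on this set is almost surely $O(M^{\kappa-\alpha})$. If
$|x|\le t/2$, only the terms with $M^{-\rho}\le3t/2$ are nonzero. Hence
$|w(t,x)|\le Ct^{(\alpha-\kappa)/\rho}=o(t^2)$.
\end{proof}

\subsection{Averaging in characteristic coordinates}

\begin{proof}[Proof of Lemma \ref{lem:oned}]
\emph{Step 1: reduction to stationary processes.} By subdivision, it suffices to
work in a square $J_1\times J_2$ of side $1/4$. The projections of $J_1$ and
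$-J_2$ to $\T$ lie in a proper closed arc. On such an arc, the increments of
$(u_0,\int u_1)$ have a law that is absolutely continuous with respect to that of
a planar Brownian motion. The sum and the difference of two independent Brownian
motions are independent. Hence the increments of $(f_1|_{J_1},f_2|_{J_2})$ have a
law that is absolutely continuous with respect to the increments of two
independent stationary Ornstein--Uhlenbeck processes of suitable variance.

The statement of the lemma is unaffected by adding constants to $f_1$ and $f_2$.
We may thus assume that $f_1$ and $f_2$ are such processes. Each of them has
spectral density $c\langle\xi\rangle^{-2}$. So $Z=w$ satisfies Hypothesis
\ref{hyp} with $k=1$, $\alpha=1/2$ and $\theta=1$, and (1) follows from Lemma
\ref{lem:null}.

\emph{Step 2: affine shifts.} Fix a small $\kappa>0$. We claim that almost surely,
for every $K$, there is $C$ such that
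\begin{align}
\Big|\int_Jb_N(f_i+A)\,ds\Big|&\le CN^{\kappa-1}|J|^{1/2},\label{eq:line}\\
\Big|\int_Rb_N^{(j)}(w+A)\,dz\Big|&\le CN^{j+\kappa-2}|R|^{1/2},\qquad j=1,2,
\label{eq:rect}
\end{align}
for all $N$, all intervals $J$, all rectangles $R$ and all affine functions $A$
with coefficients bounded by $K$.

Choose $\alpha'$ close to $1/2$, so that $\Lambda\ge N^{2-\kappa/2}$. For fixed
$J$ and $A$, Proposition \ref{prop:gauss} bounds the $L^m$ norm of the integral in
\eqref{eq:line} by $C(|J|/\Lambda)^{1/2}$. For $R=J'\times J''$, we apply the
proposition to $f_1$ and to a constant multiple of
\[
G(z_1,y)=\frac1{N^j|J''|}\int_{J''}b_N^{(j)}\big(y+f_2(z_2)+A(z)\big)\,dz_2 .
\]
A second application, to $f_2$, gives
$\|G(z_1,f_1(z_1))\|_{L^m}\le C(|J''|\Lambda)^{-1/2}$. So the $L^m$ norm of the
integral in \eqref{eq:rect} is at most $CN^j\Lambda^{-1}|R|^{1/2}$.

Since $m$ is arbitrary, the Borel--Cantelli lemma proves the claim when all
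endpoints and coefficients lie in $N^{-10}\mathbb Z$. If $J$, or a side of $R$,
is shorter than $N^{-4}$, the claim follows from the bounds on $b_N^{(j)}$. In
the remaining cases, rounding to this grid changes the two integrals by at most
$CN^{-9}$ and $CN^{j-9}$ respectively. These errors are smaller than the right
sides, and the claim follows.

\emph{Step 3: Lipschitz shifts.} Divide $J$ into $O(N^{3/2})$ intervals of length
at most $N^{-3/2}$, and replace $\psi$ by a constant on each of them. The error is
$O(N^{-1/2})$. By \eqref{eq:line}, the resulting integral is
$O(N^{3/2}N^{\kappa-1}N^{-3/4})$. This proves (2).

\emph{Step 4: shifts in $C^{1+\nu}$.} On each dyadic square $Q$ of side $\ell$,
let $\psi_\ell$ be the first order Taylor polynomial of $\psi$ at the centre of
$Q$. By the Cauchy--Schwarz inequality,
$\sum_Q|R\cap Q|^{1/2}\le C\ell^{-1}|R|^{1/2}$. Choose a dyadic $\ell_0$
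comparable to $N^{-1/(1+\nu)}$. Then \eqref{eq:rect} gives
\[
\Big|\int_Rb_N'(w+\psi_{\ell_0})\Big|\le CN^{\kappa-1}\ell_0^{-1}|R|^{1/2}
\le CN^\kappa\ell_0^\nu|R|^{1/2}.
\]
On a dyadic square $Q$ of side $\ell/2$, the function $A=\psi_{\ell/2}-\psi_\ell$
is affine and $|A|+\ell|\nabla A|\le C\ell^{1+\nu}$. We can therefore write
$A\one_{R\cap Q}$ as a superposition of indicators of subrectangles of $R\cap Q$,
with total mass at most $C\ell^{1+\nu}$. By \eqref{eq:rect} with $j=2$,
\begin{align*}
\Big|\int_{R\cap Q}\big(b_N'(w+\psi_{\ell/2})-b_N'(w+\psi_\ell)\big)\Big|
&=\Big|\int_0^1\!\!\int_{R\cap Q}b_N''(w+\psi_\ell+\lambda A)\,A\,dz\,d\lambda\Big|\\
&\le CN^\kappa\ell^{1+\nu}|R\cap Q|^{1/2}.
\end{align*}
We sum over $Q$ and over dyadic $\ell\le\ell_0$, and use that $\psi_\ell\to\psi$
uniformly. Since $\ell_0^\nu$ is comparable to $N^{-1/19}$, for small $\kappa$
\[
\Big|\int_Rb_N'(w+\psi)\Big|\le CN^{-1/20}|R|^{1/2}.
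\]
The same integral is at most $CN|R|$. The geometric mean of these two bounds,
with weights $24/25$ and $1/25$, is (3).
\end{proof}

\appendix
\section{Appendix}

The wave kernel is not positive for $k\ge4$, so the lower bound used in Theorem
\ref{th:counter} requires a computation.

\begin{lemma}\label{lem:phi}
For $k\ge2$, the function $\Phi=\I\one_{\{|x|\le t/2\}}$ satisfies
$\Phi(t,x)\ge ct^2$ for $|x|\le t/2$, with $c>0$.
\end{lemma}

\begin{proof}
We look for $\Phi$ in the form $t^2\varphi(s)$, where $s=|x|/t$ and $\varphi=0$ on
$[1,\infty)$. The wave equation becomes
\[
-(1-s^2)\varphi''-\Big(2s+\frac{k-1}s\Big)\varphi'+2\varphi=\one_{\{s\le1/2\}} .
\]
The homogeneous equation has the positive solution $\varphi_1(s)=1+s^2/k$. With
$p(s)=s^{k-1}(1-s^2)^{-(k+1)/2}$, reduction of order gives the solution
\[
\varphi(s)=\varphi_1(s)\int_s^1\frac1{p(y)\varphi_1(y)^2}
\int_0^{y\wedge\frac12}\frac{p(y')\varphi_1(y')}{1-y'^2}\,dy'\,dy,\qquad0\le s<1 .
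\]
It is positive on $[0,1)$ and vanishes to order $(k+3)/2>2$ at $s=1$. Near $s=0$
we have $\varphi'=O(s)$ and $\varphi''=O(1)$. Hence $t^2\varphi(|x|/t)$ has
bounded second derivatives, has zero Cauchy data and solves the wave equation
almost everywhere. It therefore equals $\Phi$.
\end{proof}

\end{document}
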